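\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem*{problem}{Explosion problem}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Doubly Stochastic Yule Cascades: A necessary and sufficient condition for explosion in the time-reversible case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dascaliuc, Pham, Thomann and Waymire gave a spectral condition that rules out explosion of a doubly stochastic Yule cascade whose intensities follow a time-reversible Markov chain. We replace it by an integral test that is both necessary and sufficient. The test involves only the chain along one path. It holds on any measurable state space, for almost every initial state and any joint law of the siblings, with no irreducibility or moment assumption. It settles the critical case of the spectral condition, yields an optimal condition on the tail of the intensities, and classifies families of mean-field and birth-death cascades. Without reversibility, no test of this kind exists.
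\end{abstract}

\section{Background Motivation and the Explosion Problem}

A doubly stochastic Yule (DSY) cascade is a binary splitting process whose lifetimes are exponential with random intensities. The class was introduced in \cite{I} to describe the trees behind probabilistic representations of nonlinear equations, following McKean \cite{McK} for the KPP equation and Le Jan and Sznitman \cite{LJS} for the Navier-Stokes equations. The tree determines the solution process only as long as it has branched finitely often.

Let $\T=\{\theta\}\cup\bigcup_{n\ge1}\{1,2\}^n$ be the binary tree with root $\theta$. We write $|v|$ for the generation of $v$, $v|j$ for its ancestor in generation $j$, and $v1,v2$ for its children. Each vertex has a state $X_v$ in a measurable space $S$ and a clock $\tau_v$. The clocks are i.i.d.\ mean-one exponential variables, independent of the states. Given a measurable $\lambda:S\to(0,\infty)$, the \emph{DSY cascade} is the family of lifetimes $\{\tau_v/\lambda(X_v)\}_{v\in\T}$.

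\begin{definition}
The \emph{birth time} of $v$ and the \emph{explosion time} are
\[
b_v=\sum_{j<|v|}\frac{\tau_{v|j}}{\lambda(X_{v|j})},\qquad \zeta=\sup_{n}\min_{|v|=n}b_v .
\]
The cascade is \emph{non-explosive} if $\zeta=\infty$ a.s., and \emph{explosive} otherwise.
\end{definition}

\begin{problem}
\emph{Suppose that the states along each path form a Markov chain with kernel $p$. For which pairs $(p,\lambda)$ is the cascade explosive?}
\end{problem}

For $a>0$, put
\[
Pf(x)=\int_S f(y)\,p(x,dy),\qquad g_a=\frac{\lambda}{a+\lambda},\qquad T_af=g_a\,Pf .
\]
When $p$ is time-reversible with respect to a probability measure $\gamma$, the main theorem of \cite{I} gives non-explosion for $\gamma$-a.e.\ initial state provided that
\begin{equation}\label{old}
\limsup_{n\to\infty}\langle 1,T_a^n1\rangle_\gamma^{1/n}<\tfrac12\quad\text{for some }a>0 .
\end{equation}
The sequel \cite{II} does not assume reversibility. Its non-explosion criterion requires that the chain avoid a set $\{\lambda\le c\}$ for $n$ steps with probability $O(r^{-n})$, where $r>2$. It also contains a sufficient condition for explosion, improved for self-similar cascades in \cite{Frac}, and zero-one laws for reversible chains under irreducibility assumptions.

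All of these criteria are one-sided. Exact criteria are known for continuous-time Galton-Watson processes \cite[Ch.~V]{Har}, for spherically symmetric trees \cite{PP}, for certain Crump-Mode-Jagers processes \cite{AKMS}, and for deterministic intensities (work of Pham reported in \cite[Sec.~2]{I}). We know of none for general Markov-dependent intensities.

Our main result, Theorem~\ref{main}, solves the problem in the time-reversible case. Let $h_a$ be the largest function $f:S\to[0,1]$ with $f\le 2T_af$. For $\gamma$-a.e.\ $x$, a branching Markov cascade started from $x$ explodes if and only if
\begin{equation}\label{J}
J(x):=\int_1^\infty\log\frac1{h_a(x)}\,\frac{da}{a^2}<\infty .
\end{equation}
If $J(x)=\infty$, non-explosion holds for all the cascades considered in \cite{I}. Condition \eqref{old} forces $h_a=0$ a.e.\ for large $a$, so it is the extreme case in which the integrand is infinite.

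The test has a simple interpretation. The number $h_a(x)$ measures the chance of reaching a region where the population grows at rate $a$. Growth at that rate makes up for this chance in time $a^{-1}\log(1/h_a(x))$, and \eqref{J} asks that these times be summable over dyadic $a$.

Several ideas in the proof are borrowed. The first-moment bound refines the Key Lemma of \cite{I} by using cut-sets, as in \cite{Lyo,II}. Scales are compared through Carne's Chebyshev expansion \cite{Car}. The iteration over scales is inspired by Grigor'yan's volume test for stochastic completeness \cite{Gri}. The explosion half uses a Doob transform.

Section~\ref{setting} describes the models and the function $h_a$. Section~\ref{results} states and proves the theorem and a variational corollary. Section~\ref{nonrev} shows that reversibility is needed, Section~\ref{examples} gives examples, and Section~\ref{closing} concludes.

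\section{Type $(\mathcal M)$ Cascades and Branching Cascades}\label{setting}

The first definition is that of \cite{I}. It prescribes the law along each path and nothing else.

\begin{definition}
A DSY cascade is of \emph{type $(\mathcal M)$} if, along every path from the root, the states form a Markov chain with kernel $p$.
\end{definition}

A criterion for explosion needs some independence between different paths (see Remark~\ref{indep}).

\begin{definition}
A DSY cascade is \emph{branching} if there is a kernel $p_2(x,dy_1\,dy_2)$, with both marginals equal to $p(x,\cdot)$, such that the following holds. Given generations $0,\dots,n$, the pairs $(X_{v1},X_{v2})$, $|v|=n$, are independent with laws $p_2(X_v,\cdot)$.
\end{definition}

Branching cascades are of type $(\mathcal M)$. The two siblings may depend on each other arbitrarily, as they do in the KPP and Navier-Stokes cascades, where their wave vectors add up to that of the parent. We write $\Prob_x$ when $X_\theta=x$, and $X_j,b_j$ for the states and birth times along a fixed path.

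Except in Section~\ref{nonrev}, we assume that $\gamma$ is a probability measure with
\[
\gamma(dx)\,p(x,dy)=\gamma(dy)\,p(y,dx).
\]
We also use the measure $\mu=\gamma/\lambda$, which is $\sigma$-finite and has the same null sets as $\gamma$. All sets and functions are measurable.

Define
\[
h_a^{(0)}=1,\qquad h_a^{(n+1)}=\min\bigl(1,\,2T_ah_a^{(n)}\bigr).
\]
These functions are strictly positive and decrease in $n$. Their limit $h_a$ satisfies $h_a=\min(1,2T_ah_a)$. By induction, it dominates every $f:S\to[0,1]$ with $f\le2T_af$, and it is nonincreasing in $a$. Consequently, for any $A>1$,
\begin{equation}\label{sum}
J(x)<\infty\quad\Longleftrightarrow\quad\sum_{k\ge1}A^{-k}\log\frac1{h_{A^k}(x)}<\infty ,
\end{equation}
with the convention $\log(1/0)=\infty$.

\begin{remark}
Backward induction shows that
\[
h_a(x)=\inf_\sigma\E_x\Bigl[2^\sigma\prod_{j<\sigma}g_a(X_j)\Bigr],
\]
where $\sigma$ ranges over the bounded stopping times of the chain. The Key Lemma of \cite{I} uses deterministic $\sigma$.
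\end{remark}

\section{Main Results}\label{results}

We first place the distribution function of $\zeta$ between two functions that depend only on $(p,\lambda)$. For $F\ge0$ on $[0,\infty)\times S$, let
\[
\I F(t,x)=\int_0^t\lambda(x)e^{-\lambda(x)r}F(t-r,x)\,dr .
\]
We usually suppress $x$, which is the variable on which $P$ acts. Put $\Psi(y)=2y-y^2$. For $0<\varepsilon<1$, define
\[
u_0=1,\quad u_{n+1}=\I\min(1,2Pu_n);\qquad
w_0^\varepsilon=\varepsilon,\quad w^\varepsilon_{n+1}=\varepsilon e^{-\lambda t}+\I P\Psi(w_n^\varepsilon).
\]
Then $u_n$ decreases to a limit $u$, and $w_n^\varepsilon$ increases to a limit $w^\varepsilon\ge\varepsilon$. As $\varepsilon\downarrow0$, $w^\varepsilon$ decreases to a limit $w$.

All of these functions take values in $[0,1]$ and are nondecreasing in $t$. For $w^\varepsilon_n$, this follows by induction from $w^\varepsilon_{n+1}=\varepsilon+\I(P\Psi(w_n^\varepsilon)-\varepsilon)$. The limits satisfy $u=\I\min(1,2Pu)$ and $w=\I P\Psi(w)$. Splitting the time integrals gives, for $s,t\ge0$,
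\begin{align}
u(s+t)&=e^{-\lambda t}u(s)+\I\bigl[\min(1,2Pu(s+\cdot))\bigr](t),\label{ueq}\\
w^\varepsilon(s+t)&=e^{-\lambda t}w^\varepsilon(s)+\I\bigl[P\Psi(w^\varepsilon(s+\cdot))\bigr](t).\label{weq}
\end{align}
Since $u(t)\le\min(1,\lambda t)$, we have $u(0)=0$ and $\|u(t)\|^2_{L^2(\mu)}\le t$.

\begin{lemma}[Key Lemma]\label{key}
Every type $(\mathcal M)$ cascade satisfies $\Prob_x(\zeta\le t)\le u(t,x)$. Every branching cascade satisfies $\Prob_x(\zeta\le t)\ge w(t,x)$.
\end{lemma}

\begin{proof}
Let $\mathcal F_v$ be generated by the states of $v$ and its ancestors and by the clocks of its strict ancestors. Let $A_v^n$ be the event that some vertex $n$ generations below $v$ is born by time $t$. Extend $u_n$ by $0$ to negative times. We claim that
\[
\Prob_x(A_v^n\mid\mathcal F_v)\le u_n(t-b_v,X_v).
\]
This is clear for $n=0$. Suppose that it holds for $n$. Since $A_v^{n+1}=A_{v1}^n\cup A_{v2}^n$, the Markov property along each path gives
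\[
\Prob_x(A_v^{n+1}\mid\mathcal F_v,\tau_v)\le\min\Bigl(1,\,2Pu_n\bigl(t-b_v-\tau_v/\lambda(X_v)\bigr)(X_v)\Bigr).
\]
Integrating out $\tau_v$ proves the claim for $n+1$. The upper bound follows because $[\zeta\le t]\subset A_\theta^n$ for all $n$.

Now let the cascade be branching. Let $Z(t)$ be the number of vertices alive at time $t$, which is finite and positive on $[\zeta>t]$. Put
\[
q(t,x)=1-\E_x\bigl[(1-\varepsilon)^{Z(t)};\,\zeta>t\bigr]\ge\varepsilon .
\]
Condition on the first split and use $1-(1-y_1)(1-y_2)\ge\frac12(\Psi(y_1)+\Psi(y_2))$. This gives $q\ge\varepsilon e^{-\lambda t}+\I P\Psi(q)$. By induction $q\ge w_n^\varepsilon$ for all $n$, so $q\ge w$. Finally, $q(t,x)\to\Prob_x(\zeta\le t)$ as $\varepsilon\downarrow0$.
\end{proof}

\begin{thm}\label{main}
Let $p$ be time-reversible with respect to a probability measure $\gamma$, and define $J$ by \eqref{J}. The following hold for all $x$ outside a $\gamma$-null set that depends only on $p$, $\lambda$ and $\gamma$.
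\begin{enumerate}
\item[\textup{(a)}] If $J(x)=\infty$, every type $(\mathcal M)$ cascade started from $x$ is non-explosive.
\item[\textup{(b)}] If $J(x)<\infty$, every branching cascade started from $x$ explodes almost surely, and $\Prob_x(\zeta\le t)>0$ for all $t>0$.
\end{enumerate}
In addition:
\begin{enumerate}
\item[\textup{(c)}] If $J=\infty$ a.e.\ (respectively, $J<\infty$ a.e.), the conclusion of \textup{(a)} (respectively, of \textup{(b)}) holds at every $x_0$ with $p(x_0,\cdot)\ll\gamma$. If the chain is ergodic, one of these two cases occurs.
\end{enumerate}
\end{thm}

Both halves of the proof use a weighted first moment of the cascade. Given $\kappa:S\to[0,1]$, let $D=\{\kappa>0\}$ and $\nu=\one_D\,\gamma/(\lambda\kappa)$. For $f\ge0$, define
\[
M^\kappa_tf(x)=\sum_{n\ge0}\E_x\Bigl[(\one_Df)(X_n)\prod_{j<n}2\kappa(X_j);\ b_n\le t<b_{n+1}\Bigr].
\]
This function vanishes off $D$ and increases with $\kappa$. The Markov property and the lack of memory of the clocks give $M^\kappa_{s+t}=M^\kappa_sM^\kappa_t$. Conditioning on the first step shows that the partial sums of the series obey
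\begin{equation}\label{partial}
z_0=0,\qquad z_{n+1}=e^{-\lambda t}\one_Df+2\kappa\,\I Pz_n .
\end{equation}

\begin{lemma}\label{semi}
The kernels $M_t^\kappa$ are symmetric with respect to $\nu$. If $W\ge0$ is bounded and $2\kappa T_aW\le W$, then $M_t^\kappa W\le e^{at}W$. If also $W>0$ on $D$, then $M_t^\kappa$ is self-adjoint on $L^2(\nu)$ with norm at most $e^{at}$.
\end{lemma}

\begin{proof}
The term $n=0$ of $\int f_1M_t^\kappa f_2\,d\nu$ is symmetric in $f_1,f_2$. For $n\ge1$, the $n$-th term is the expectation, for the chain started from $\gamma$, of
\[
2^n(\one_Df_1)(X_0)\,(\one_Df_2)(X_n)\prod_{j=1}^{n-1}(\kappa\lambda)(X_j)
\int_{\substack{r_0+\dots+r_n=t\\ r_j\ge0}}e^{-\sum_{j=0}^n\lambda(X_j)r_j}\,dr_0\cdots dr_{n-1}.
\]
Reversing $(X_0,\dots,X_n)$ preserves its law and exchanges $f_1$ with $f_2$.

Next take $f=W$ in \eqref{partial}. If $z_n\le e^{at}W$, then
\[
z_{n+1}\le e^{-\lambda t}W+(e^{at}-e^{-\lambda t})\,2\kappa T_aW\le e^{at}W .
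\]
Finally, the Cauchy-Schwarz inequality gives $(M_t^\kappa f)^2\le e^{at}W\,M_t^\kappa(f^2/W)$ on $D$. Integrating and using symmetry yields $\|M_t^\kappa f\|^2\le e^{2at}\|f\|^2$.
\end{proof}

For part (a), we stop the cascade where $h_a=1$. Let $D_a=\{h_a<1\}$, and let $R^a_t$ denote $M_t^\kappa$ with $\kappa=\one_{D_a}$. Both $D_a$ and $R_t^a$ increase with $a$.

\begin{lemma}\label{killed}
The operator $R_t^a$ is self-adjoint on $L^2(\mu)$ with norm at most $e^{at}$. Moreover, everywhere on $S$,
\[
R_t^ah_a\le e^{at}h_a\qquad\text{and}\qquad u(s+t)\le R^a_tu(s)+e^{at}h_a .
\]
\end{lemma}

\begin{proof}
The sets $D^{(n)}=\{h_a^{(n+1)}<1\}$ increase to $D_a$. On $D^{(n)}$ we have $2T_ah_a^{(n)}=h_a^{(n+1)}\le h_a^{(n)}$, and $h_a^{(n)}>0$. Lemma~\ref{semi} gives the norm bound for $\kappa=\one_{D^{(n)}}$, and monotone convergence gives it for $R_t^a$. The first inequality follows from Lemma~\ref{semi} with $W=h_a$.

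For the second, let $z(t)=(u(s+t)-R_t^au(s))^+\le1$. By \eqref{ueq} and \eqref{partial}, $z\le2\I Pz$ on $D_a$. Suppose that $z(t)\le e^{at}h_a^{(n)}$ for all $t$, as is true for $n=0$. Then on $D_a$,
\[
z(t)\le\min\bigl(1,\,e^{at}\,2T_ah_a^{(n)}\bigr)\le e^{at}h_a^{(n+1)} .
\]
Off $D_a$ the same bound holds because $h_a^{(n+1)}=1$ there. Let $n\to\infty$.
\end{proof}

The next lemma is a form of Carne's argument \cite{Car}. It turns smallness over a short time into smallness over a much longer one.

\begin{lemma}\label{carne}
Let $Q$ be a positivity-preserving self-adjoint contraction on an $L^2$ space, let $f\ge0$ belong to that space, and let $m,n\ge1$. There is a function $E$ such that
\[
Q^nf\le e^m\max_{0\le i\le m}Q^if+E\quad\text{a.e.},\qquad\|E\|_2\le2e^{-m^2/(2n)}\|f\|_2 .
\]
\end{lemma}

\begin{proof}
Let $C_i$ be the Chebyshev polynomials, $C_i(\cos\vartheta)=\cos i\vartheta$, and let $Y_n$ be a simple random walk at time $n$. From $\cos^n\vartheta=\E\cos(Y_n\vartheta)$ we get
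\[
Q^nf=\sum_i\Prob(|Y_n|=i)\,C_i(Q)f .
\]
The recursion $C_{i+1}(y)=2yC_i(y)-C_{i-1}(y)$ shows that the absolute values of the coefficients of $C_i$ sum to at most $(1+\sqrt2)^i\le e^i$. This bounds the terms with $i\le m$. Let $E$ be the sum of the other terms. Its norm is bounded as claimed because $\|C_i(Q)\|\le1$ and $\Prob(|Y_n|>m)\le2e^{-m^2/(2n)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
Fix an integer $t\ge1$. By Lemma~\ref{key}, it suffices to show that $u(t,x)=0$ for a.e.\ $x$ with $J(x)=\infty$. In this proof $a_k=2^{12k}$ for $k\ge1$, and we abbreviate $R^{a_k}$ to $R^k$.

\emph{Step 1: comparison of two scales.} Consider integers and times with
\begin{equation}\label{tuples}
1\le k<j,\qquad1\le i\le2a_k,\qquad1\le m\le a_j,\qquad s\in a_k^{-1}\mathbb Z\cap[0,t].
\end{equation}
Apply Lemma~\ref{carne} on $L^2(D_{a_k},\mu)$, with $Q=e^{-a_k/a_j}R^k_{1/a_j}$, with $n=ia_j/a_k$, and with $f$ the restriction of $u(s)$. Since $R^k\le R^j$, we obtain a.e.
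\[
R^k_{i/a_k}u(s)\le e^i\Bigl(e^m\max_{0\le i'\le m}R^j_{i'/a_j}u(s)+E\Bigr),\qquad\|E\|^2_{L^2(\mu)}\le4te^{-m^2/n}.
\]
Hence $\mu(|E|>a_j^3e^{-m^2/(2n)})\le4ta_j^{-6}$. For each $j$ there are at most $4ta_j^4$ choices in \eqref{tuples}. By the Borel-Cantelli lemma, for a.e.\ $x$, all sufficiently large $j$, and all choices in \eqref{tuples},
\begin{equation}\label{compare}
R^k_{i/a_k}u(s)(x)\le e^i\Bigl(e^m\max_{0\le i'\le m}R^j_{i'/a_j}u(s)(x)+a_j^3\exp\Bigl(-\frac{m^2a_k}{2ia_j}\Bigr)\Bigr).
\end{equation}
Fix such an $x$ with $J(x)=\infty$.

\emph{Step 2: choice of scales.} Put
\[
\ell_k=\min\Bigl(a_k,\Bigl\lfloor\tfrac15\log\frac1{h_{a_k}(x)}\Bigr\rfloor\Bigr),\qquad\rho_k=\ell_k\,a_k^{-3/4}.
\]
Then $h_{a_k}(x)\le e^{-5\ell_k}$. By \eqref{sum}, $\sum_k\rho_ka_k^{-1/4}=\sum_k\ell_k/a_k=\infty$, so $(\rho_k)$ is unbounded.

Call $k$ a \emph{record} if $\rho_k\ge\rho_i$ for all $i\le k$. Along the records, $\rho_k\to\infty$ and $\ell_k\to\infty$. Bounding each $\rho_i$ by its value at the last record $k\le i$, and summing a geometric series, gives
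\[
\sum_i\frac{\ell_i}{a_i}\le\frac87\sum_{k\text{ record}}\frac{\ell_k}{a_k}.
\]
Therefore
\begin{equation}\label{records}
\sum_{k\text{ record}}\frac{\ell_k-1}{a_k}=\infty .
\end{equation}
Let $k<j$ be records with $\rho_k\ge1$. Then $\ell_j\ge512\,\ell_k$, and
\[
\frac{\ell_j^2a_k}{4\ell_ka_j}=\frac{\rho_j^2\,a_j^{1/2}a_k^{1/4}}{4\rho_k}\ge\frac{\rho_k\,a_k^{1/4}a_j^{1/2}}4 .
\]
The right side is at least $a_j^{1/2}/4$. It also equals $\frac14\ell_k(a_j/a_k)^{1/2}$, which is at least $16\ell_k$. So it is at least $8\ell_k+a_j^{1/2}/8$, and for all sufficiently large records $k<j$,
\begin{equation}\label{error}
a_j^3\exp\Bigl(-\frac{\ell_j^2a_k}{4\ell_ka_j}\Bigr)\le e^{-6\ell_k}.
\end{equation}

\emph{Step 3: descent through the records.} Let $H(k,s)$ be the statement
\[
R^k_{i/a_k}u(s)(x)\le e^{-2\ell_k}\qquad\text{for all integers }0\le i\le\ell_k .
\]
It holds for $s=0$, and it remains true when $s$ is decreased. We claim that for sufficiently large records $k<j$ and $0\le s\le t$,
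\begin{equation}\label{descent}
H(j,s)\quad\Longrightarrow\quad H\bigl(k,\,s+(\ell_k-1)/a_k\bigr).
\end{equation}
Assume $H(j,s)$ and let $s'=\lfloor a_ks\rfloor/a_k$, so that $H(j,s')$ holds. Use \eqref{compare} with $m=\ell_j$, together with \eqref{error}. For $1\le i\le2\ell_k$,
\[
R^k_{i/a_k}u(s')(x)\le e^{2\ell_k}\bigl(e^{-\ell_j}+e^{-6\ell_k}\bigr)\le e^{-3\ell_k}.
\]
By Lemma~\ref{killed}, for $0\le i\le\ell_k$,
\[
R^k_{i/a_k}u(s'+\ell_k/a_k)(x)\le R^k_{(i+\ell_k)/a_k}u(s')(x)+e^{2\ell_k}h_{a_k}(x)\le2e^{-3\ell_k}\le e^{-2\ell_k}.
\]
Since $s'\ge s-1/a_k$, this proves \eqref{descent}.

Now fix a large record $k$. Start from $H(j,0)$ at a much larger record $j$ and apply \eqref{descent} to consecutive records down to $k$, lowering the time to $t$ whenever it exceeds $t$. By \eqref{records}, $j$ can be chosen so that this yields $H(k,t)$. Since $x\in D_{a_k}$, the case $i=0$ reads $u(t,x)\le e^{-2\ell_k}$. Letting $k\to\infty$ along the records gives $u(t,x)=0$.
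\end{proof}

For part (b), we show that a lower bound for $w^\varepsilon$ on a set is amplified at rate $a$ on most of the same set. Reversibility is what returns the mass to that set.

\begin{lemma}\label{growth}
Let $a\ge2$, $0<\Delta\le1$, $0<\delta<1$ and $\eta>0$. Suppose that $h_a\ge\eta$ and $w^\varepsilon(s)\ge e^{-a\Delta}$ on a set $B$. Then $w^\varepsilon(s+\Delta)\ge\delta^2\eta/2$ on $B$, outside a set of $\mu$-measure at most $2\delta/\eta^2$.
\end{lemma}

\begin{proof}
Write $h=h_a$ and $D=\{h>0\}$. Put $\kappa=h/(2T_ah)\in(0,1]$ on $D$, and $\kappa=0$ elsewhere. The associated measure is
\[
\nu=\one_D\,\frac{2Ph}{(a+\lambda)h}\,\gamma .
\]
The measure $\pi=h^2\nu$ satisfies $\pi\ge h^2\mu$ and $\pi(S)\le2/a\le1$. Let $K_t=e^{-at}M_t^{(1-\delta)\kappa}$. By Lemma~\ref{semi}, the $K_t$ form a semigroup of self-adjoint contractions on $L^2(\nu)$, and $K_th\le h$.

\emph{Comparison with $w^\varepsilon$.} Let $f=\delta e^{-a\Delta}h\one_B$, so that $f\le w^\varepsilon(s)$. Let $z_n$ be the partial sums \eqref{partial} for this $f$ and the weight $(1-\delta)\kappa$. For $t\le\Delta$ we have $z_n(t)\le\delta$, and hence $2(1-\delta)z_n\le\Psi(z_n)$. Induction on $n$ using \eqref{weq} gives $z_n(t)\le w^\varepsilon(s+t)$ for $t\le\Delta$. Thus
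\begin{equation}\label{wK}
w^\varepsilon(s+\Delta)\ge\delta\,K_\Delta(h\one_B).
\end{equation}

\emph{Loss of mass.} By \eqref{partial}, the function $z(t)=K_th$ satisfies, on $D$,
\[
h-z(t)=\int_0^t\bigl[(a+\lambda)z(r)-2(1-\delta)\kappa\lambda\,Pz(r)\bigr]dr .
\]
Integrate against $h\,d\nu$. On $D$ we have $(a+\lambda)h\nu=2Ph\,\gamma$ and $\kappa\lambda\nu=\gamma$. Since $P$ is symmetric with respect to $\gamma$,
\begin{equation}\label{loss}
\int h\,(h-K_th)\,d\nu=2\delta\int_0^t\langle z(r),Ph\rangle_\gamma\,dr\le2\delta t .
\end{equation}

\emph{Return to $B$.} Let $B'=\{x\in B:K_\Delta(h\one_B)(x)<\delta h(x)/2\}$ and $f'=h\one_{B'}$. Suppose that $\pi(B')>2\delta$. Since $h-K_th\ge0$, \eqref{loss} gives
\[
\langle K_{\Delta/2}f',h\rangle_\nu=\langle f',K_{\Delta/2}h\rangle_\nu\ge\pi(B')-\delta>\tfrac12\pi(B').
\]
As $\|h\|_{L^2(\nu)}\le1$, it follows that
\[
\tfrac14\pi(B')^2<\|K_{\Delta/2}f'\|_{L^2(\nu)}^2=\langle f',K_\Delta f'\rangle_\nu\le\langle f',K_\Delta(h\one_B)\rangle_\nu\le\tfrac12\delta\,\pi(B'),
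\]
a contradiction. So $\eta^2\mu(B')\le\pi(B')\le2\delta$. On $B\setminus B'$, the conclusion follows from \eqref{wK}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(b) and (c)]
In this proof $a_k=2^k$ for $k\ge1$. On $\{J<\infty\}$, define the functions
\[
\ell_k=\Bigl\lceil\log\frac{a_k}{h_{a_k}}\Bigr\rceil,\qquad t_k=10\sum_{j\ge k}\frac{\ell_{j+1}}{a_j}.
\]
The $\ell_k$ are positive integers, nondecreasing in $k$, and $e^{\ell_k}\ge a_k$. By \eqref{sum}, $t_k\downarrow0$ pointwise. Hence the sets $G_k=\{J<\infty,\ t_k\le1\}$ increase to $\{J<\infty\}$.

Fix $k<N$ and take $\varepsilon=a_N^{-9}$. For $k\le j\le N$, let
\[
F_j=\bigl\{x\in G_k:\ w^\varepsilon(t_j(x),x)<e^{-9\ell_j(x)}\bigr\}.
\]
The set $F_N$ is empty because $w^\varepsilon\ge\varepsilon$. We claim that
\begin{equation}\label{Fj}
\mu(F_j)\le\mu(F_{j+1})+2/a_j,\qquad k\le j<N .
\end{equation}
Partition $G_k\setminus F_{j+1}$ according to the value of the triple $(\ell_j,\ell_{j+1},\lceil a_jt_{j+1}\rceil)$. Since $t_j\le1$ on $G_k$, each entry lies in $\{1,\dots,a_j\}$, so there are at most $a_j^3$ classes. On a class $B$, the following quantities are constant:
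\[
s=\frac{\lceil a_jt_{j+1}\rceil}{a_j},\qquad\Delta=\frac{9\ell_{j+1}}{a_j}\le1,\qquad\eta=a_je^{-\ell_j},\qquad\delta=e^{-4\ell_j}.
\]
On $B$ we have $h_{a_j}\ge\eta$, $w^\varepsilon(s)\ge e^{-a_j\Delta}$ and $s+\Delta\le t_j$. Lemma~\ref{growth} gives
\[
w^\varepsilon(t_j(x),x)\ge\delta^2\eta/2\ge e^{-9\ell_j}
\]
on $B$, outside a set of $\mu$-measure at most $2\delta/\eta^2\le2a_j^{-4}$. Summing over the classes proves \eqref{Fj}.

It follows that $\mu(F_k)\le4/a_k$. As $N\to\infty$, the sets $F_k$ increase, and we obtain
\[
\mu\bigl\{x\in G_k:\ w(t_k(x),x)<e^{-9\ell_k(x)}\bigr\}\le4/a_k .
\]
By the Borel-Cantelli lemma, a.e.\ $x$ with $J(x)<\infty$ has $w(t_k(x),x)>0$ for all large $k$. For such $x$, $w(t,x)>0$ for every $t>0$.

Let $\phi=\lim_{t\to\infty}w(t)$. From $w=\I P\Psi(w)$ we get $\phi=P\Psi(\phi)$ everywhere. Integrating against $\gamma$ gives $\int\phi(1-\phi)\,d\gamma=0$, so $\phi\in\{0,1\}$ a.e. Hence $\phi=1$ a.e.\ on $\{J<\infty\}$, and (b) follows from Lemma~\ref{key}.

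For (c), let $p(x_0,\cdot)\ll\gamma$. If $J=\infty$ a.e., the proof of (a) gives $u(\cdot,y)\equiv0$ for $p(x_0,\cdot)$-a.e.\ $y$. Then $u=\I\min(1,2Pu)$ gives $u(\cdot,x_0)\equiv0$. If $J<\infty$ a.e., the equations for $w$ and $\phi$ give in the same way $w(t,x_0)>0$ for all $t>0$ and $\phi(x_0)=1$.

Finally, Lemma~\ref{key} applied to any branching cascade shows that $w\le u$. Thus $\phi=\one_{\{J<\infty\}}$ a.e., and so $\phi=P\phi$ a.e. If the chain is ergodic, $\phi$ is a.e.\ constant.
\end{proof}

\begin{remark}\label{indep}
Part (b) cannot be extended to all type $(\mathcal M)$ cascades. Let all the vertices of generation $n$ share one state $X_n$, and let $X_0$ have law $\gamma$. By the ergodic theorem, almost every trajectory spends a positive fraction of its time in some set $\{\lambda\le c\}$. Hence $2^n\prod_{j<n}g_a(X_j)\to0$ for some $a$ depending on the trajectory. Conditionally on the trajectory, this quantity equals $\E\sum_{|v|=n}e^{-ab_v}$, which bounds $\E e^{-a\zeta}$. So this cascade is non-explosive for every $\lambda$.
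\end{remark}

In applications it is often easier to estimate a quadratic form than to compute $h_a$. Put
\[
\Theta(a)=\sup_{0\le f\le1}\Bigl\{2\langle f,Pf\rangle_\gamma-\int_S\Bigl(1+\frac a\lambda\Bigr)f^2\,d\gamma\Bigr\}\in[0,1].
\]
This function is nonincreasing in $a$.

\begin{cor}\label{var}
Suppose that
\begin{equation}\label{theta}
\int_1^\infty\log\frac1{\Theta(a)}\,\frac{da}{a^2}=\infty .
\end{equation}
Then $J=\infty$ a.e., so every type $(\mathcal M)$ cascade is non-explosive for a.e.\ initial state. Each of the following implies \eqref{theta}:
\begin{enumerate}
\item[\textup{(i)}] $\displaystyle\limsup_{n\to\infty}\langle1,T_a^n1\rangle_\gamma^{1/n}\le\tfrac12$ for some $a>0$;
\item[\textup{(ii)}] $\displaystyle\int_1^\infty\log\frac1{\gamma(\lambda>a)}\,\frac{da}{a^2}=\infty$.
\end{enumerate}
Conversely, if $p(x,\cdot)\ge c\gamma$ for some $c>0$ and all $x$, and \eqref{theta} fails, then $J<\infty$ everywhere.
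\end{cor}

\begin{proof}
For $h=h_{2a}$ we have $(1+2a/\lambda)h\le2Ph$. Multiplying by $h$ and integrating gives $a\int h^2d\mu\le\Theta(a)$. Hence $\mu(h_{2a}^2>\Theta(a))\le1/a$. By the Borel-Cantelli lemma, a.e.\ $x$ satisfies $h_{2^{k+1}}(x)^2\le\Theta(2^k)$ for all large $k$. So \eqref{theta} and \eqref{sum} imply $J=\infty$ a.e.

To treat (i), suppose that $\Theta(a)>0$. The operator $T_a$ is a self-adjoint contraction on $L^2(\gamma/g_a)$. In this space, some nonzero $f$ with $0\le f\le1$ has $\langle f,2T_af\rangle=r\|f\|^2$ with $r>1$. Jensen's inequality for the spectral measure of $f$ gives
\[
(r/2)^{2n}\|f\|^2\le\langle f,T_a^{2n}f\rangle=\langle f,PT_a^{2n-1}f\rangle_\gamma\le\langle1,T_a^{2n-1}1\rangle_\gamma .
\]
Thus (i) forces $\Theta(a)=0$. To treat (ii), use $\langle f,Pf\rangle_\gamma\le\int f^2d\gamma$, which gives $\Theta(a)\le\gamma(\lambda>a)$.

For the converse, let $f\ge0$ vanish off the set $D^{(n)}$ from the proof of Lemma~\ref{killed}, and put $W=h_a^{(n)}$. The inequality
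\[
2f(x)f(y)\le f(x)^2\,\frac{W(y)}{W(x)}+f(y)^2\,\frac{W(x)}{W(y)}
\]
gives
\[
2\langle f,Pf\rangle_\gamma\le2\int f^2\,\frac{PW}{W}\,d\gamma\le\int\frac{f^2}{g_a}\,d\gamma .
\]
By monotone convergence, the outer inequality holds whenever $f\ge0$ vanishes off $D_a$. For a general $0\le f\le1$, replacing $f$ by $f\one_{D_a}$ lowers $\langle f,Pf\rangle_\gamma$ by at most $2\gamma(h_a=1)$. Hence $\Theta(a)\le4\gamma(h_a=1)$, and
\[
h_a\ge\min\bigl(1,\,2c\,g_a\,\gamma(h_a=1)\bigr)\ge\tfrac12c\,g_a\,\Theta(a).
\]
Since $\int_1^\infty a^{-2}\log(1/g_a(x))\,da<\infty$, the conclusion follows.
\end{proof}

Condition (i) is \eqref{old} with equality allowed. Condition (ii) places no further restriction on $p$. It holds, for instance, whenever $\lambda$ has a finite exponential moment under $\gamma$.

\section{DSY Cascades without Time Reversibility}\label{nonrev}

One might hope that Theorem~\ref{main} holds for every chain with an invariant probability measure. It does not, and no other condition on $(p,\lambda)$ can take its place.

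\begin{prop}\label{counter}
There are an irreducible positive recurrent kernel $p$, a state $0$, and a function $\lambda$ for which one branching cascade started from $0$ explodes a.s.\ and another is non-explosive. The function $\lambda$ can be chosen so that $J(0)<\infty$, and also so that $J(0)=\infty$.
\end{prop}

\begin{proof}
Take states $n$ and $n'$ for $n\ge0$, with
\[
p(n,n+1)=p(n,n')=\tfrac12,\qquad p(n',0)=1 .
\]
The mean return time to $0$ is $3$. Let $\lambda(n')=2^{-n}$ and $\lambda(n)=\lambda_n\ge1$, where $\sum_n1/\lambda_n<\infty$.

In the first cascade, the children of a vertex in state $n$ have states $n+1$ and $n'$, in uniformly random order. One path then visits $0,1,2,\dots$ in finite expected time, so $\zeta<\infty$ a.s.

In the second cascade, siblings are conditionally independent. The descendants of a state-$0$ vertex that are reached through unprimed states form a critical Galton-Watson tree, which is a.s.\ finite. For each $n$, this tree has on average one child in state $n'$. So the sum of $e^{-8b_v}$ over the first returns $v$ to state $0$ has mean at most $\sum_n2g_8(n')\le\frac12$. By the branching property,
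\[
\E_0\sum_{v:\,X_v=0}e^{-8b_v}\le2 .
\]
Only finitely many state-$0$ vertices are therefore born by any given time, and $\zeta=\infty$ a.s.

It remains to evaluate $J(0)$. The function $f(n)=\prod_{j\ge n}g_a(j)$, $f(n')=0$, satisfies $f\le2T_af$, so $h_a(0)\ge f(0)$. On the other hand,
\[
h_a(n)\le g_a(n)\bigl(h_a(n+1)+h_a(n')\bigr),\qquad h_a(n')\le2^{1-n}h_a(0)/a .
\]
Iterating gives $h_a(0)\le f(0)+4h_a(0)/a$, so $h_a(0)\le2f(0)$ for $a\ge8$. Since
\[
\int_1^\infty\log\Bigl(1+\frac a{\lambda_n}\Bigr)\frac{da}{a^2}=\log\Bigl(1+\frac1{\lambda_n}\Bigr)+\frac{\log(1+\lambda_n)}{\lambda_n},
\]
we have $J(0)<\infty$ if and only if $\sum_n\lambda_n^{-1}\log(1+\lambda_n)<\infty$. The choices $\lambda_n=2^n$ and $\lambda_n=(n+3)\log^2(n+3)$ give the two cases.
\end{proof}

\section{Examples}\label{examples}

Both families below are ergodic and time-reversible. The word ``explosion'' refers to any branching cascade and a.e.\ initial state. In the remaining cases, all type $(\mathcal M)$ cascades are non-explosive.

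\begin{example}[Mean-Field Cascade with Inheritance]
Let $p(x,\cdot)=\beta\delta_x+(1-\beta)\gamma$ with $0\le\beta<1$, so that a child keeps the state of its parent with probability $\beta$. The case $\beta=0$ appears in \cite{I}. Put $L(y)=\int\min(\lambda,y)\,d\gamma$. There are three regimes:
\[
\begin{array}{ll}
\beta<\frac12:&\text{no explosion, for any }\lambda;\\[6pt]
\beta=\frac12:&\text{explosion if and only if }\displaystyle\int_1^\infty\frac{dy}{yL(y)}<\infty;\\[12pt]
\beta>\frac12:&\text{explosion if and only if }\displaystyle\int_1^\infty\log\frac1{\gamma(\lambda>a)}\,\frac{da}{a^2}<\infty .
\end{array}
\]
To see this, note that $p(x,\cdot)\ge(1-\beta)\gamma$ and
\[
\Theta(a)=\sup_{0\le f\le1}\Bigl\{2(1-\beta)\Bigl(\int f\,d\gamma\Bigr)^2-\int\Bigl(1-2\beta+\frac a\lambda\Bigr)f^2\,d\gamma\Bigr\}.
\]
If $\beta<\frac12$, then $\int(1-2\beta+a/\lambda)^{-1}d\gamma\to0$ as $a\to\infty$. The Cauchy-Schwarz inequality then gives $\Theta(a)=0$ for large $a$.

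If $\beta>\frac12$, take $f=\one_{\{\lambda>Ca\}}$ with $C=2/(2\beta-1)$. This gives
\[
(\beta-\tfrac12)\,\gamma(\lambda>Ca)\le\Theta(a)\le\gamma(\lambda>a),
\]
and Corollary~\ref{var} applies in both directions. In particular, condition (ii) of that corollary is the best possible condition on the law of $\lambda$ under $\gamma$.

If $\beta=\frac12$, the equation $h=\min(1,2T_ah)$ is equivalent to $h=\min(1,\lambda\bar h/a)$, where $\bar h=\int h\,d\gamma$. Its nonzero solutions are the functions $\min(1,\lambda/y)$ with $L(y)=a$. When $\int\lambda\,d\gamma<\infty$, we get $h_a=0$ for large $a$, and the stated integral diverges. Otherwise $h_a=\min(1,\lambda/L^{-1}(a))$. Then $J<\infty$ if and only if $\int^\infty a^{-2}\log L^{-1}(a)\,da<\infty$, which is the stated condition by Tonelli's theorem.
\end{example}

\begin{example}[Birth-Death Intensities]
Let $S=\{1,2,\dots\}$ and $0<\beta<\frac12$. Put $p(1,2)=1$, and for $j\ge2$ put $p(j,j+1)=\beta$ and $p(j,j-1)=1-\beta$. Let $\lambda$ be nondecreasing. We claim that
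\[
\text{explosion occurs}\quad\Longleftrightarrow\quad\beta>\frac{2-\sqrt3}4\quad\text{and}\quad\sum_j\frac1{\lambda(j)}<\infty .
\]
The condition on $\beta$ is equivalent to $16\beta(1-\beta)>1$.

Suppose first that $16\beta(1-\beta)\le1$. Detailed balance gives
\[
2\langle f,Pf\rangle_\gamma\le4\sqrt{\gamma_1\gamma_2}\,f_1f_2+\sum_{j\ge2}\sqrt{\gamma_j\gamma_{j+1}}\,f_jf_{j+1}\le8\gamma_1f_1^2+\sum_{j\ge2}\gamma_jf_j^2 .
\]
Hence $\Theta(7\lambda(1))=0$, and there is no explosion.

Next let $n(a)=\#\{j:\lambda(j)\le a\}$. The weights $\gamma_j$ decay geometrically, so $\gamma(\lambda>a)\le Ce^{-cn(a)}$ for some $c,C>0$. Also
\[
\int_1^\infty n(a)\,\frac{da}{a^2}=\sum_j\frac1{\max(1,\lambda(j))}.
\]
If $\sum_j1/\lambda(j)=\infty$, Corollary~\ref{var}(ii) excludes explosion.

Finally, suppose that both conditions hold. Choose an integer $K\ge3$ with $r:=4\sqrt{\beta(1-\beta)}\cos(\pi/K)>1$, and let $n=\max\{1,n(a/(r-1))\}$. Then $g_a(j)\ge1/r$ for $j>n$. Define
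\[
f(n+i)=c'\Bigl(\frac{1-\beta}\beta\Bigr)^{i/2}\sin\frac{\pi i}K\quad(0\le i\le K),\qquad f=0\text{ elsewhere},
\]
with $c'$ chosen so that $\max f=1$. Where $f>0$ we have $2Pf=rf$, so $f\le2T_af$. Thus $h_a(n+1)$ is bounded below by a positive constant independent of $a$. Since $h_a(j)\ge2\beta g_a(j)h_a(j+1)$ for all $j$,
\[
\log\frac1{h_a(1)}\le C'+\sum_{j\le n}\log\frac{1+a/\lambda(j)}{2\beta}.
\]
A term with $j\ge2$ is present only when $a\ge(r-1)\lambda(j)$. Its integral against $a^{-2}da$ is therefore $O(1/\lambda(j))$. Hence $J(1)<\infty$, and Theorem~\ref{main} gives a.s.\ explosion from every state.

For $\lambda(j)=j$, the choice made in \cite{I}, the cascade is thus non-explosive for every $\beta<\frac12$. When $\beta>(2-\sqrt3)/4$, this is beyond the earlier criteria. The functions $f$ above show that $h_a\not\equiv0$ for all $a$, so \eqref{old} fails. They also show that, from a suitable state, the chain avoids any given set $\{\lambda\le c\}$ for $n$ steps with probability at least a constant times $2^{-n}$. So the cut-set condition of \cite{II} fails as well.
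\end{example}

\section{Closing Remarks}\label{closing}

For time-reversible branching cascades, explosion is decided by the chain along a single path. The joint law of the siblings plays no role, whereas Proposition~\ref{counter} shows that it can be decisive without reversibility. The Bessel and KPP cascades satisfy \eqref{old} by \cite{I}, so they belong to the case in which $h_a$ vanishes for large $a$.

Our proofs use the finiteness of $\gamma$ in both directions. They do not cover chains with only an infinite reversible measure, and in particular they do not treat the self-similar Navier-Stokes cascades of \cite{II,Frac}. We have also not considered trees with a random number of offspring.

\begin{thebibliography}{99}

\bibitem{I} R.~Dascaliuc, T.~N.~Pham, E.~Thomann and E.~C.~Waymire, Doubly stochastic Yule cascades (Part I): The explosion problem in the time-reversible case, arXiv:2103.06912.

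\bibitem{McK} H.~P.~McKean, Application of Brownian motion to the equation of Kolmogorov-Petrovskii-Piskunov, \emph{Comm. Pure Appl. Math.} 28 (1975), 323--331.

\bibitem{LJS} Y.~Le Jan and A.-S.~Sznitman, Stochastic cascades and 3-dimensional Navier-Stokes equations, \emph{Probab. Theory Related Fields} 109 (1997), 343--366.

\bibitem{II} R.~Dascaliuc, T.~N.~Pham, E.~Thomann and E.~C.~Waymire, Doubly stochastic Yule cascades (Part II): The explosion problem in the non-reversible case, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 59 (2023), 1907--1933.

\bibitem{Frac} R.~Dascaliuc, T.~N.~Pham, E.~Thomann and E.~C.~Waymire, Navier-Stokes equations with fractional dissipation and associated doubly stochastic Yule cascades, arXiv:2509.10806.

\bibitem{Har} T.~E.~Harris, \emph{The Theory of Branching Processes}, Springer, 1963.

\bibitem{PP} R.~Pemantle and Y.~Peres, Domination between trees and application to an explosion problem, \emph{Ann. Probab.} 22 (1994), 180--194.

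\bibitem{AKMS} G.~Alsmeyer, K.~Kolesko, M.~Meiners and J.~Stonner, Explosion of Crump-Mode-Jagers processes with critical immediate offspring, arXiv:2503.05476.

\bibitem{Lyo} R.~Lyons, Random walks and percolation on trees, \emph{Ann. Probab.} 18 (1990), 931--958.

\bibitem{Car} T.~K.~Carne, A transmutation formula for Markov chains, \emph{Bull. Sci. Math.} 109 (1985), 399--405.

\bibitem{Gri} A.~Grigor'yan, Analytic and geometric background of recurrence and non-explosion of the Brownian motion on Riemannian manifolds, \emph{Bull. Amer. Math. Soc.} 36 (1999), 135--249.

\end{thebibliography}

\end{document}
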